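# Every expanding integer matrix has a connected self-affine tile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every expanding integer matrix $M$, in every dimension $n$, admits a complete residue system of $\mathbb Z^n/M\mathbb Z^n$ whose self-affine tile is connected. One ingredient is a result on polynomials: every expanding monic integer polynomial $f$ has a monic integer multiple of height less than $\frac65|f(0)|$.

## 1. Introduction

Let $M$ be an $n\times n$ integer matrix that is *expanding*, meaning that all its eigenvalues have modulus greater than $1$. Put $q=|\det M|\ge2$. For a finite nonempty set $D\subset\mathbb R^n$, let
$$T(D)=T(M,D)=\Big\{\sum_{j\ge1}M^{-j}d_j:\ d_j\in D\Big\}.$$
We call $D$ a *complete digit set* if it is a complete residue system of $\mathbb Z^n/M\mathbb Z^n$. In that case $T(D)$ tiles $\mathbb R^n$ by a lattice of translations [LW], but it is often disconnected.

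**Problem.** Does every expanding integer matrix admit a digit set whose tile is connected?

### Previous results

The problem goes back to Gröchenig and Haas [GH] and Bandt and Gelbrich [BG].

- Hacon, Saldanha and Veerman [HSV] proved that all tiles with $q=2$ are connected.
- Kirat and Lau [KL] solved the problem in the plane.
- Tiles with consecutive collinear digits $\{0,v,\dots,(q-1)v\}$ are connected for $n\le3$ by Kirat, Lau and Rao [KLR], and for $n\le4$ by Akiyama and Gjini [AG].
- Laarakker and Curry [LC] treated matrices with only rational eigenvalues, in every dimension.
- He, Kirat and Lau [HKL], extending [KLR], showed that the characteristic polynomial always has an integer multiple with constant term $\pm q$ and all other coefficients less than $q$ in absolute value. A *monic* multiple of this kind would make the consecutive collinear tile connected, but their theorem does not provide one.

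The digit sets in these constructions need not be complete. To my knowledge the problem was open in every dimension $n\ge5$, even without requiring completeness.

### New results

**Theorem A.** Every expanding integer matrix has a complete digit set $D$ such that $T(M,D)$ is connected and locally connected.

**Theorem B.** Let $f\in\mathbb Z[x]$ be monic and nonconstant, with all roots of modulus greater than $1$. Then $f$ has a monic multiple in $\mathbb Z[x]$ all of whose coefficients are less than $\frac65|f(0)|$ in absolute value.

The constant $\frac65$ cannot be replaced by $1$, because the lowest nonzero coefficient of a multiple of $f$ is divisible by $f(0)$.

**Theorem C.** Suppose that the characteristic polynomial of $M$ is irreducible over $\mathbb Q$.

1. There is a complete residue system $E\subset\mathbb Z$ modulo $q$ such that the collinear digit set $Ev$ gives a connected tile for every nonzero $v\in\mathbb Z^n$.
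2. Suppose $q\ne3$. If some complete digit set gives a tile that tiles by $\mathbb Z^n$, then some complete digit set gives a *connected* tile that tiles by $\mathbb Z^n$.

The tiles in part 2 are those that generate Haar wavelet bases. We do not settle the separate conjecture that *consecutive* collinear digits always give a connected set.

### Method

Parts of our argument resemble the method of Akiyama, Loridant and Thuswaldner [ALT, §§3, 5] for planar tiles with collinear digits. They compare two addresses at the first place where they differ and determine which digit differences permit a contact. They certify contacts by identities between digit strings and assemble them into chains.

Their analysis relies on an explicit list of neighbors, which is unavailable in general dimension. We instead show by an entropy count that the first difference $1$ must occur once the alphabet is slightly enlarged (§2). We then build chains of contacts for auxiliary digit sets that need not be residue systems (§§4–5). These contacts survive perturbation (§3), so we can rescale the digits and round them into the required residue classes.

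### Results used without proof

**(F1)** (Hata [Ha]; see also [KL].) Join $d,d'\in D$ when $T(D)+d$ meets $T(D)+d'$, that is, when
$$d-d'\in T(D)-T(D)=T(D-D).$$
Then $T(D)$ is connected if and only if this *contact graph* is connected. In that case $T(D)$ is also locally connected.

**(F2)** (Bandt [Ba].) If $D$ is complete, then $T(D)$ has nonempty interior.

**(F3)** (Lagarias and Wang [LW, Corollary 6.2 and Lemma 2.1].) Let $\Lambda(D)$ be the smallest $M$-invariant subgroup containing $D-D$. If $D$ is complete and the characteristic polynomial of $M$ is irreducible, then the translates of $T(D)$ by $\Lambda(D)$ cover $\mathbb R^n$ and overlap in null sets.

## 2. Monic multiples of small height

**Lemma 1.** If $S\subset\mathbb R$ is finite and its distinct points are at distance at least $2$, then $\sum_{y\in S}e^{-y^2}<1.04$.

*Proof.* Put $\theta(a)=\sum_{j\in\mathbb Z}e^{-(a+2j)^2}$. Suppose $S$ contains a point $a\in[-1,1]$. The $j$-th point of $S$ to its right is at least $a+2j>0$, and the $j$-th point to its left is at most $a-2j<0$. So the sum is at most $\theta(a)$. If $S$ misses $[-1,1]$, the sum is at most $\theta(1)$.

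By Poisson summation, $\theta$ has positive Fourier coefficients. Hence
$$\theta(a)\le\theta(0)=1+2e^{-4}+2e^{-16}+\dots<1.04.\qquad\square$$

The following proof refines the usual pigeonhole construction of multiples of small height. The use of the entropy of random digit sums goes back to Garsia [Ga].

*Proof of Theorem B.* Put $n=\deg f$, $q=|f(0)|$, $h=\lceil6q/5\rceil$ and $\lambda=h/q\in[\frac65,2]$. Since $h-1<6q/5$, it suffices to find a monic multiple of height at most $h-1$. Suppose there is none.

Let $a_0,\dots,a_{N-1}$ be independent and uniform on $\{0,\dots,h-1\}$, and put
$$Z=\sum_{j=0}^{N-1}a_jx^{N-1-j}\in R:=\mathbb Z[x]/(f).$$
Write $H$ for Shannon entropy with natural logarithms.

*Lower bound.* The ring $R$ is a lattice in $\mathbb R[x]/(f)$. Multiplication by $x$ is expanding on this space, with determinant $\pm q$. Let $P$ be a fundamental parallelepiped of $R$. As $Z$ ranges over its possible values, the sets $x^{-N}(Z+P)$ are disjoint, have volume $q^{-N}\operatorname{vol}P$, and lie in a bounded set independent of $N$.

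So $Z$ takes at most $Cq^N$ values, with $C$ independent of $N$. The chain rule gives
$$\sum_{i=0}^{N-1}H(a_i\mid Z,a_0,\dots,a_{i-1})=N\log h-H(Z)\ge N\log\lambda-\log C.\tag{1}$$

*Upper bound.* Put $F(z)=z^nf(1/z)$, so that $F(0)=1$. On the unit circle, the function $u=f/F$ has modulus $1$ and satisfies $u(\bar z)=\overline{u(z)}$. Its Fourier coefficients $u_j$, $j\in\mathbb Z$, are therefore real, and $\sum u_j^2=1$. Define
$$W_i=\frac1{f(0)}\sum_{j=0}^{N-1}u_{i-j}\Big(a_j-\frac{h-1}2\Big).$$
By independence,
$$\mathbb E\,W_i^2\le\frac{h^2-1}{12q^2}<\frac{\lambda^2}{12}.\tag{2}$$

Consider two strings $a,a'$ that have the same value of $Z$ and satisfy $a_j=a_j'$ for $j<i$. The polynomial $\sum_j(a_j-a_j')x^{N-1-j}$ is a multiple of $f$ of height at most $h-1$. By our assumption, $|a_i-a_i'|\ne1$.

Reversing the coefficients gives
$$\sum_j(a_j-a_j')z^j=F(z)G(z)$$
for a polynomial $G$. Since $F(0)=1$, we have $G(z)=(a_i-a_i')z^i+O(z^{i+1})$. Multiplying the displayed identity by $u$ turns its right side into $f(z)G(z)$. Comparing $i$-th Fourier coefficients yields
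$$W_i(a)-W_i(a')=a_i-a_i'.$$

Thus, conditionally on $Z,a_0,\dots,a_{i-1}$, the variables $a_i$ and $W_i$ determine each other, and distinct values of $W_i$ are at distance at least $2$.

For a random variable $Y$ with values in a finite set $S\subset\mathbb R$, Gibbs' inequality gives
$$H(Y)\le\mathbb E\,Y^2+\log\sum_{y\in S}e^{-y^2}.$$
Apply this to each conditional distribution of $W_i$ and average. By (2) and Lemma 1,
$$H(a_i\mid Z,a_0,\dots,a_{i-1})\le\lambda^2/12+0.04.$$

Combining this with (1) and letting $N\to\infty$ gives $\log\lambda-\lambda^2/12\le0.04$. But the left side is increasing on $[\frac65,2]$, and at $\frac65$ it equals $\log1.2-0.12>0.06$. This is a contradiction. $\square$

## 3. Contacts that survive perturbation

Let $A=\{\alpha_1,\dots,\alpha_q\}\subset\mathbb R^n$. Call $\delta\in A-A$ *exact* if there is a finite identity
$$\delta+\sum_{j=1}^KM^{-j}\delta_j=0\qquad\text{with }\delta_j\in A-A.$$
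Call $A$ a *model* if it has the following two properties.

- **(M1)** $A-A\supset E-E$ for some finite set $E$ such that $T(E)$ has nonempty interior.
- **(M2)** The graph that joins $\alpha_k$ to $\alpha_l$ when $\alpha_k-\alpha_l$ is exact is connected.

**Proposition 2.** If $A$ is a model, there is $\varepsilon>0$ such that $T(A')$ is connected for every $A'=\{\alpha_1',\dots,\alpha_q'\}$ with $|\alpha_k'-\alpha_k|\le\varepsilon$ for all $k$.

The proof uses a recurrent compact set, an idea from the theory of stable intersections of Cantor sets [MY].

*Proof.* For each $\delta\in A-A$, fix a representation $\delta=\alpha_k-\alpha_l$ and put $\delta'=\alpha_k'-\alpha_l'$. Then $|\delta'-\delta|\le2\varepsilon$.

*Step 1: for small $\varepsilon$, the set $T(A'-A')$ contains a fixed ball about $0$.*

Let $S=T(E)$, with $E$ as in (M1). Choose a point $c$ and a closed ball $U$ about $0$, of positive radius, with $c+2U\subset S$. Choose $N\ge1$ with $M^{-N}(S-c)\subset U$. Put
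$$X=(S-c)\cup(c-S),\qquad Y=X+U.$$
Both sets are compact and symmetric, and $U\subset Y$. We claim that every $y\in Y$ satisfies
$$y\in\sum_{j=1}^NM^{-j}\delta_j+M^{-N}X\quad\text{for some }\delta_j\in A-A.\tag{3}$$

By symmetry we may assume $y=c-s+b$ with $s\in S$ and $b\in U$. Write $s=\sum_{j=1}^NM^{-j}e_j+M^{-N}s_1$ with $e_j\in E$ and $s_1\in S$. Then
$$y+\sum_{j=1}^NM^{-j}e_j+M^{-N}c=c+b-M^{-N}(s_1-c)\in c+2U\subset S.$$
This point therefore equals $\sum_{j=1}^NM^{-j}\tilde e_j+M^{-N}s_2$ with $\tilde e_j\in E$ and $s_2\in S$. Hence
$$y=\sum_{j=1}^NM^{-j}(\tilde e_j-e_j)+M^{-N}(s_2-c),$$
which proves (3).

For small $\varepsilon$, every sum $\sum_{j=1}^NM^{N-j}(\delta_j-\delta_j')$ lies in $U$. Then (3) gives
$$y\in\sum_{j=1}^NM^{-j}\delta_j'+M^{-N}Y.$$
Since $Y$ is bounded, iterating this inclusion shows that $y\in T(A'-A')$. Thus $U\subset Y\subset T(A'-A')$.

*Step 2: exact differences remain contacts.*

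Suppose $\alpha_k-\alpha_l+\sum_{j=1}^KM^{-j}\delta_j=0$. The vector
$$b=M^K\Big(\alpha_k'-\alpha_l'+\sum_{j=1}^KM^{-j}\delta_j'\Big)$$
is $O(\varepsilon)$, so it lies in $U$ for small $\varepsilon$. By Step 1,
$$\alpha_k'-\alpha_l'=\sum_{j=1}^KM^{-j}(-\delta_j')+M^{-K}b\in T(A'-A').$$
The graph in (M2) has finitely many edges, so one $\varepsilon$ works for all of them. Now apply (F1). $\square$

**Corollary 3.** If $M$ has a model, then it has a complete digit set with connected tile.

*Proof.* Enumerate the $q$ cosets of $M\mathbb Z^n$ in $\mathbb Z^n$. For $s>0$, choose $d_k$ in the $k$-th coset with $d_k=s\alpha_k+O(1)$, where the bound is independent of $s$. Then $D=\{d_1,\dots,d_q\}$ is complete. For large $s$, Proposition 2 applies to $s^{-1}D$, so $T(D)=sT(s^{-1}D)$ is connected. $\square$

## 4. Relations among collinear digits

The following fact is standard.

**Lemma 4.** Let $D$ be complete and suppose that $T(D)$ tiles by $\mathbb Z^n$. Then every $y\in\mathbb Z^n$ is a finite sum $\sum_{j\ge0}M^j\delta_j$ with $\delta_j\in D-D$.

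*Proof.* Put $T=T(D)$ and $D_N=D+MD+\dots+M^{N-1}D$. By (F2), the sets $T+D_N=M^NT$ contain balls whose radii tend to infinity. So for large $N$ there is $a\in\mathbb Z^n$ such that both $T+a$ and $T+a+y$ lie in $T+D_N$. Distinct tiles overlap in null sets, so $a$ and $a+y$ belong to $D_N$. $\square$

For the rest of this section and in §5, assume that the characteristic polynomial $f$ of $M$ is irreducible. Fix any nonzero $v\in\mathbb Z^n$. The map $g(x)\mapsto g(M)v$ identifies $\mathbb R[x]/(f)$ with $\mathbb R^n$, and $M$ becomes multiplication by $x$. Put
$$t=x^{-1},\qquad R=\mathbb Z[x]/(f),\qquad E_0=\{0,1,\dots,q-1\}.$$

The set $E_0$ is a complete residue system of $R/xR\cong\mathbb Z/q\mathbb Z$, and $1\in E_0-E_0$. Apply (F2), (F3) and Lemma 4 to the lattice $R$. They show that $T(E_0)$ has nonempty interior and that

$$\text{every element of }R\text{ is an integer polynomial in }x\text{ of height at most }q-1.\tag{4}$$

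A *reduced relation* is an identity
$$r_0+r_1t+\dots+r_Kt^K=0$$
in $\mathbb R[x]/(f)$, with $K\ge1$ and integer coefficients satisfying
$$r_0\ge1,\qquad |r_j|\le q-1\ \ (0\le j<K),\qquad r_K=\eta q,\quad\eta=\pm1.$$
This notion does not depend on $v$. Reduced relations are known to exist [KLR, HKL]. We need some control of their middle coefficients.

**Lemma 5.** A reduced relation exists. If $n\ge2$ and $q\ge4$, there is a reduced relation of one of the following types.

- **(a)** $r_0\ge2$.
- **(b)** $r_0=1$, and there are distinct positive integers $i,k$ with $i+k=K$, $1\le|r_i|\le q-2$ and $|r_k|\le q-2$.
- **(c)** $r_0=1$, $K\ge2$ and $r_1=0$.

*Proof.* Since $q\in xR$, the element $y_1=-qt$ lies in $R$. Given $y_j\in R$, choose an integer $c_j$ with $|c_j|\le q/2$ and $y_j-c_j\in xR$. Put $y_{j+1}=t(y_j-c_j)$. By induction,
$$q+c_1x+\dots+c_{J-1}x^{J-1}+x^Jy_J=0\qquad(J\ge1).\tag{5}$$
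The powers of $t$ decay exponentially, so the $y_J$ are bounded. They therefore take finitely many values. Note that $q/2\le q-1$, and that $q/2\le q-2$ when $q\ge4$.

*Case 1: infinitely many $c_j$ are nonzero.* Then no $y_J$ is zero. By (4), there is $\ell\ge0$ such that every $y_J$ is a polynomial in $x$ of degree at most $\ell$ and height at most $q-1$.

Choose $k>\ell$ with $c_k\ne0$, put $J=2k+1$, and substitute such a polynomial for $y_J$ in (5). The resulting identity has degree $K$ with $J\le K\le J+\ell$. Multiplying it by $\pm t^K$ gives a reduced relation with
$$r_{K-j}=\pm c_j\qquad(1\le j<J).$$
Put $i=K-k$. Then $k<i<J$, so $r_i=\pm c_k\ne0$ and $r_k=\pm c_i$. For $q\ge4$, this relation has type (a) or (b).

*Case 2: only finitely many $c_j$ are nonzero.* Then $y_J\to0$, so $y_J=0$ for large $J$. Now (5) gives a reduced relation with $|r_j|\le q/2$ for all $j<K$.

Suppose $n\ge2$ and $q\ge4$. Then $K\ge n\ge2$. If the relation has neither type (a) nor type (c), then $r_0=1$ and $r_1\ne0$. Multiply it by $1-\eta t^K$. The new coefficients are
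$$1,\ r_1,\dots,r_{K-1},\ \eta(q-1),\ -\eta r_1,\dots,-\eta r_{K-1},\ -q.$$
This is a reduced relation of degree $2K$. It has type (b), with $i=1$ and $k=2K-1$. $\square$

The next lemma is the criterion of Kirat and Lau [KL].

**Lemma 6.** If some reduced relation has $r_0=1$, then $T(E_0)$ is connected.

*Proof.* Write the relation as $1+\eta t^K+p=0$, where $p=\sum_{j=1}^{K-1}r_jt^j+\eta(q-1)t^K$. Then
$$1=-p\sum_{l\ge0}(-\eta t^K)^l\in T(E_0-E_0).$$
So consecutive digits are adjacent in the contact graph, and (F1) applies. $\square$

## 5. Construction of models

**Proposition 7.** If there is a reduced relation of type (a), then there is a model consisting of integers. If $q\ge4$ and there is a reduced relation of type (b) or (c), then there is a model.

*Proof.* In each case $A-A$ will contain all integers of absolute value at most $q-1$. So (M1) will hold with $E=E_0$.

**Type (a).** Put $m=r_0$. Then $2\le m\le q-1$, so $q\ge3$. Let
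$$A=\{0,1,\dots,m-1\}\cup\{jm-1:\ 2\le j\le q-m+1\}.$$
This set has $q$ elements, and successive elements differ by $1$ or by $m$.

For $1\le j\le q-m+1$, subtracting $0,\dots,m-1$ from $jm-1$ gives all integers from $(j-1)m$ to $jm-1$. Hence $A-A$ contains every integer of absolute value at most
$$m(q-m+1)-1=2q-3+(m-2)(q-1-m).$$
This bound is at least $2q-3$.

Since $q\le2q-3$, the given relation shows that $m$ is exact. Since $6q/5\le2q-2$, Theorem B gives a monic multiple of $f$ of height at most $2q-3$. Dividing that multiple by its leading power of $x$ shows that $1$ is exact. This proves (M2).

For the other two types, put $A_0=\{0,2,3,\dots,q-1\}$. It has $q-1$ elements. Since $q\ge4$, we have $A_0-A_0=E_0-E_0$.

**Type (b).** Let $\tau$ be the sign of $r_i$, and put
$$\varphi=-\tau\eta\,t^k,\qquad A=A_0\cup\{1+\varphi\}.$$
The successive differences along the chain $0,\ 1+\varphi,\ 2,\ 3,\dots,q-1$ have the form $1+\sigma\varphi$ with $\sigma\in\{1,-1,0\}$. We show that each is exact.

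The indices $0,k,i,K$ are distinct. Define
$$\delta_0=1+\sigma\varphi,\qquad\delta_k=r_k+\sigma\tau\eta,\qquad\delta_i=r_i-\tau\varphi,\qquad\delta_K=\eta(q-1),$$
and put $\delta_j=r_j$ for all other $j\le K$. All these lie in $A-A$. Indeed, $|\delta_k|\le q-1$, and
$$\delta_i=\tau\big((|r_i|+1)-(1+\varphi)\big)\quad\text{with }|r_i|+1\in A_0.$$
Using $i+k=K$, we obtain
$$\sum_{j=0}^K\delta_jt^j=\sum_{j=0}^Kr_jt^j+\sigma(\varphi+\tau\eta t^k)+(-\tau\varphi t^i-\eta t^K)=0.$$
This proves (M2).

**Type (c).** Put $A=A_0\cup\{x\}$, so that $\pm x\in A-A$. Let
$$w=\sum_{j=2}^{K-1}r_jt^j+\eta(q-1)t^K+(\eta x)\,t^{K+1}.$$
The relation says that $w=-1$. The displayed expression has coefficients in $A-A$ and involves only powers $t^j$ with $j\ge2$. Lowering each exponent by one expresses $xw$ with the same coefficients and with powers $j\ge1$.

Therefore the identities
$$1+(-x)t=0,\qquad 2+(-x)t+w=0,\qquad x+xw=0$$
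show that $1$, $2$ and $x$ are exact. The chain $x,0,2,3,\dots,q-1$ proves (M2). $\square$

## 6. Proof of Theorem A

By (F1), it suffices to prove connectedness.

### Irreducible characteristic polynomial

If $n\ge2$ and $q\ge4$, Lemma 5 and Proposition 7 give a model. Corollary 3 then gives the required digit set.

Otherwise $n=1$ or $q\in\{2,3\}$, so $\mathbb Z^n/M\mathbb Z^n$ is cyclic. Choose $v$ to represent a generator, and take any reduced relation. If $r_0\ge2$, apply Proposition 7 and Corollary 3. If $r_0=1$, the complete digit set $\{0,v,\dots,(q-1)v\}$ gives a connected tile by Lemma 6.

### Reducible characteristic polynomial

We use induction on $n$. The matrix $M$ has a nonzero proper rational invariant subspace. Extend a basis of the integer points of this subspace to a basis of $\mathbb Z^n$. In that basis,
$$M=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},$$
where $M_1$ and $M_2$ are smaller expanding integer matrices. By induction, they have complete digit sets $D_1,D_2$ with connected tiles $T_1,T_2$.

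Let $s$ be a positive integer coprime to $\det M_1$, and put $D=sD_1\times D_2$. This set is complete. Indeed, it has $q$ elements. If two of them differ by $M(y_1,y_2)$ with $y_1,y_2$ integral, then their second coordinates agree and $y_2=0$. Their first coordinates then agree, because $sD_1$ is complete for $M_1$.

The compact set $S=T(M,\{0\}\times D_2)$ is independent of $s$, and its projection to the second factor is $T_2$. Moreover,
$$T(D)-T(D)=\big(s(T_1-T_1)\times\{0\}\big)+(S-S).\tag{6}$$

If $d_1,d_1'$ are adjacent in the contact graph of $D_1$, then $(s(d_1-d_1'),0)$ belongs to the set (6).

If $d_2,d_2'$ are adjacent in the contact graph of $D_2$, then $(y,d_2-d_2')\in S-S$ for some $y$ independent of $s$. By (F2), $T_1-T_1$ contains a neighborhood of $0$. So $-y\in s(T_1-T_1)$ for large $s$, and then $(0,d_2-d_2')$ belongs to the set (6).

For large $s$, the contact graph of $D$ thus contains the Cartesian product of the contact graphs of $D_1$ and $D_2$. Both are connected by (F1), so $T(D)$ is connected. $\square$

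## 7. Proof of Theorem C

**Part 1.** Take a reduced relation. If $r_0=1$, use $E=E_0$ and Lemma 6.

Otherwise Proposition 7 gives a model $\{\alpha_1,\dots,\alpha_q\}\subset\mathbb Z$. Choose integers $e_k\equiv k\pmod q$ with $|e_k-s\alpha_k|\le q$, and put $E=\{e_1,\dots,e_q\}$. For large $s$, the set $T(E)$ is connected by Proposition 2.

In both cases $E$ is a complete residue system of $R/xR$, so $T(E)$ is a tile. The construction takes place in $\mathbb R[x]/(f)$, so it does not depend on $v$.

**Part 2.** If $n=1$, take $D=E_0$, whose tile is an interval of length $1$. If $q=2$, every complete digit set is a translate of some $\{0,v\}$, and every reduced relation has $r_0=1$. So Lemma 6 applies.

Now let $n\ge2$ and $q\ge4$, and fix a model $\{\alpha_1,\dots,\alpha_q\}$. Let $D^*=\{d_1^*,\dots,d_q^*\}$ be a complete digit set whose tile tiles by $\mathbb Z^n$. Lemma 4 gives $\Lambda(D^*)=\mathbb Z^n$. By (F3), it suffices to carry out the rounding in Corollary 3 so that $\Lambda(D)=\mathbb Z^n$.

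The form
$$\nu(y)=\det(y,My,\dots,M^{n-1}y)$$
has degree $n$. By irreducibility, it does not vanish on $\mathbb Z^n\setminus\{0\}$. Put $Q=q\,(2n)!\,|\nu(v)|$.

For large $s$, choose $d_k\equiv d_k^*\pmod{Q\mathbb Z^n}$ with $d_k=s\alpha_k+O(1)$. Since $Q\mathbb Z^n\subset M\mathbb Z^n$, these vectors form a complete digit set. In particular, $0<|\nu(d_2-d_1)|=O(s^n)$.

Let $\mathcal P$ be the set of primes that divide $\nu(d_2-d_1)$ but not $Q$, and put $\omega=|\mathcal P|$. Then $\omega!=O(s^n)$, so $\omega=o(\log s)$.

The integer polynomial $g(j)=\nu(d_3+jQv-d_1)$ has degree $n$ and leading coefficient $Q^n\nu(v)$. Modulo each $p\in\mathcal P$, it therefore has $n_p\le n<p/2$ roots. Put $J=\lfloor\sqrt s\rfloor$. By inclusion–exclusion, the number of $j\in\{1,\dots,J\}$ for which no prime of $\mathcal P$ divides $g(j)$ is at least
$$J\prod_{p\in\mathcal P}\Big(1-\frac{n_p}p\Big)-\prod_{p\in\mathcal P}(1+n_p)\ \ge\ J2^{-\omega}-(n+1)^\omega.$$
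This is positive for large $s$. Choose such a $j$, replace $d_3$ by $d_3+jQv$, and call the resulting complete digit set $D$.

We still have $d_k=s\alpha_k+O(\sqrt s)$. So $T(D)$ is connected for large $s$, by Proposition 2.

The index of $\Lambda(D)$ in $\mathbb Z^n$ divides both $\nu(d_2-d_1)$ and $\nu(d_3-d_1)$. Hence all its prime factors divide $Q$. On the other hand,
$$\Lambda(D)+Q\mathbb Z^n=\Lambda(D^*)+Q\mathbb Z^n=\mathbb Z^n,$$
so the index is coprime to $Q$. It is therefore $1$. $\square$
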